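\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\inv}{^{-1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Sharp Spectral Asymptotics for Kinetic Brownian Motion]{Sharp Spectral Asymptotics for Kinetic Brownian Motion on Riemannian Manifolds}
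\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the generator of kinetic Brownian motion with noise parameter $\g$ on an arbitrary closed Riemannian manifold. In an optimal half plane we match its eigenvalues one by one with the Laplace eigenvalues of the base. The error has the optimal order $\g^{-2}$ and is explicit in terms of a lower Ricci bound. We also obtain a spectral expansion of the semigroup with the best possible constant, complete asymptotic expansions of the eigenvalues, and a Weyl law for the complex eigenvalues of size $\g^2$. The main tool is the indefinite inner product given by reversing the velocity.
\end{abstract}

\maketitle

\section{Introduction}
Kinetic Brownian motion models a particle that travels through a Riemannian manifold at constant speed while its direction diffuses. Throughout, $(\M,g)$ is a closed connected Riemannian manifold of dimension $d\geq2$. Let $X$ be the geodesic vector field on the sphere bundle $S\M$ and $\Delta_\bbS\geq 0$ the Laplacian of the fibers. On the diffusive time scale the process has the transition semigroup $e^{-tP_\g}$, where
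\[
P_\g=-\g X+\frac{\g^2}{d(d-1)}\Delta_\bbS,\qquad \g>0 .
\]
This operator has discrete spectrum on $L^2(S\M)$. In negative curvature Drouot \cite{Dro17} related its eigenvalues for $\g\to0$ to Pollicott--Ruelle resonances. For $\g\to\infty$ the position of the particle tends to a Brownian motion, by work of Li \cite{Li16} and Angst--Bailleul--Tardif \cite{ABT15}. This suggests comparing $\sigma(P_\g)$ with the eigenvalues $0=\eta_0<\eta_1\leq\eta_2\leq\dots$ of the Laplacian $\Delta_\M$.

Kolb, Weich and Wolf \cite{KWW19} did so for hyperbolic surfaces. For $\g>2\sqrt{4\eta_j+6}$ they found an eigenvalue of $P_\g$ that tends to $\eta_j$, with an explicit error of order $(1+\eta_j)^{3/2}\g\inv$. Convergence was then shown for surfaces of constant curvature \cite{KWW22} and for locally symmetric spaces \cite{RT22a}. Finally, Ren and Tao \cite{RT22b} proved for every $\M$ that the spectra converge on bounded sets, with multiplicities. They showed that the resolvents converge at the rate $\g^{-1/10}$ as operators $H^s\to H^{s+1/4}$, and they left the optimal rate open.

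Our first result gives the optimal rate for the eigenvalues on every manifold. It is not asymptotic, and it covers a half plane that grows like $\g^2$.

\begin{theorem}\label{thm:ev}
Let $\rho\in\R$ satisfy $\Ric\geq\rho g$, and let $\g>0$. The eigenvalues of $P_\g$ with $\Re\lambda<\g^2/(2d)$ are real and semisimple. Arrange them with multiplicity in a finite list $0=\lambda_0(\g)\leq\lambda_1(\g)\leq\dots$. Then $\lambda_j(\g)$ is defined, continuous and piecewise analytic for $\g>2\sqrt{d\eta_j}$. Every member of the list satisfies
\begin{equation}\label{eq:main}
0\leq \eta_j-\lambda_j+\frac{d\lambda_j^2}{\g^2}\leq \frac{2(d-1)}{d+2}\cdot\frac{\lambda_j\big((d-1)\eta_j-d\rho\big)}{2\g^2-(d-1)\lambda_j}.
\end{equation}
In particular, with $\rho_-=\max\{-\rho,0\}$,
\begin{equation}\label{eq:simple}
|\lambda_j(\g)-\eta_j|\leq \frac{4d\,\eta_j(\eta_j+\rho_-)}{\g^2}.
\end{equation}
\end{theorem}

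On the round sphere neither the half plane nor the range of $\g$ can be enlarged, and the first inequality in \eqref{eq:main} is an equality for $j=1$. On real projective space the second one is (Remark~\ref{rem:sharp}).

We turn to the convergence to equilibrium. Baudoin and Tardif \cite{BT18} proved that it is exponential and conjectured that the best rate tends to $\eta_1$. Ren and Tao \cite[Thm.~2]{RT22b} confirmed this: every rate below $\eta_1$ holds for $\g$ beyond an unspecified threshold, with an unspecified prefactor $C_\g$. The expansion in \cite[Thm.~2]{KWW19} is explicit, but it requires $H^2$ data and has an error term that does not decay in time. The next result has none of these restrictions and does not involve the curvature. All norms are $L^2$ norms unless indicated otherwise.

\begin{theorem}\label{thm:eq}
Let $\g>0$ and $0<B<\g^2/(2d)$, and let $Q_\lambda$ denote the Riesz projections of $P_\g$. Then for all $t\geq0$
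\[
\bigg\|e^{-tP_\g}-\sum_{\lambda\in\sigma(P_\g),\ \Re\lambda<B}e^{-t\lambda}Q_\lambda\bigg\|\leq\frac{e^{-tB}}{1-2dB\g^{-2}},
\]
and each projection in the sum satisfies $\|Q_\lambda\|\leq(1-2d\lambda\g^{-2})\inv$.
\end{theorem}

\begin{corollary}\label{cor:eq}
Let $\g>2\sqrt{d\eta_1}$ and let $f\in L^2(S\M)$ have mean value $\langle f\rangle$. Then
\[
\|e^{-tP_\g}f-\langle f\rangle\|\leq\big(1-4d\eta_1\g^{-2}\big)^{-1/2}\,e^{-t\lambda_1(\g)}\,\|f-\langle f\rangle\|,\qquad t\geq0 .
\]
The rate is optimal on every manifold, and the prefactor is optimal on the round sphere.
\end{corollary}

For fixed $j$ we can go to all orders in $\g$. We also find the optimal rate of convergence in the $L^2$ operator norm; the gain of regularity in \cite{RT22b} is not addressed here. Let $\Pi_0\colon L^2(S\M)\to L^2(\M)$ be the average over the fibers.

\begin{theorem}\label{thm:exp}
\begin{enumerate}[(i)]
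\item Each $\lambda_j(\g)$ has a complete asymptotic expansion in powers of $\g^{-2}$. It begins
\[
\lambda_j(\g)=\eta_j+\frac{(4d-1)\eta_j^2+d(d-1)r_j}{(d+2)\,\g^2}+\mc O(\g^{-4}).
\]
Here the numbers $r_j$ with $\eta_j=\eta$ are the increasingly ordered eigenvalues of the form $\int_\M\Ric(\nabla f,\nabla\bar f)$ on $\ker(\Delta_\M-\eta)$.
\item There is an absolute constant $C$ such that $C_\M=C\sqrt{d(1+\rho_-/\eta_1)}$ satisfies
\[
\|(P_\g+\tau)\inv-(\Delta_\M+\tau)\inv\Pi_0\|\leq\frac{C_\M}{\g\sqrt\tau},\qquad
\|e^{-tP_\g}-e^{-t\Delta_\M}\Pi_0\|\leq\frac{C_\M}{\g\sqrt t}
\]
for all $\g,\tau,t>0$. For fixed $\M$, $\tau$ and $t$, neither left side is $o(\g\inv)$.
\end{enumerate}
\end{theorem}

It remains to describe the eigenvalues of size $\g^2$, inside and outside the half plane of Theorem~\ref{thm:ev}. They are governed by the operators
\[
L_\xi=\tfrac1{d-1}\Delta_{S^{d-1}}-i\langle\xi,v\rangle\quad\text{on }L^2(S^{d-1}),\qquad\xi\in\R^d,
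\]
which for $d=2$ are Mathieu operators with imaginary parameter. The set $\Sigma=\bigcup_\xi\sigma(L_\xi)$ is a union of curves that depends only on $d$. Let $z_*$ be the largest number $\leq1$ such that $\Sigma\cap\{\Re z<z_*\}$ is real. We will see that $z_*>\frac12$ and that this part of $\Sigma$ comes from a single branch $\mu(|\xi|^2)\in\sigma(L_\xi)$, where $\mu\colon[0,s_*)\to[0,z_*)$ is an increasing analytic bijection.

\begin{theorem}\label{thm:large}
Put $h=d/\g$ and $T_h=d\g^{-2}P_\g$.
\begin{enumerate}[(i)]
\item For every $C_0$, the maximal distance from $\Sigma$ of an eigenvalue of $T_h$ with $\Re z\leq C_0$ tends to $0$ as $\g\to\infty$. For $\varphi\in C_c(\C)$ we have, counting algebraic multiplicities,
\[
\lim_{\g\to\infty}h^d\sum_{z\in\sigma(T_h)}\varphi(z)=\frac{\vol(\M)}{(2\pi)^d}\int_{\R^d}\sum_{z\in\sigma(L_\xi)}\varphi(z)\,d\xi .
\]
\item Let $0<s_0<s_*$ and $\mu(s_0)<\beta<z_*$. For large $\g$ all eigenvalues of $P_\g$ with $\Re\lambda\leq\beta\g^2/d$ are real and semisimple. If we list them as before, then
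\[
\Big|\lambda_j(\g)-\frac{\g^2}{d}\,\mu\Big(\frac{d^2\eta_j}{\g^2}\Big)\Big|\leq\frac{C\eta_j}{\g^2}\qquad\text{whenever }d^2\eta_j\leq s_0\g^2,
\]
with $C$ independent of $j$ and $\g$.
\end{enumerate}
\end{theorem}

Thus (ii) locates eigenvalues of size $\g^2$ up to a bounded error. The number $z_*$ is the natural limit for such a statement. If $z_*<1$, then (i) produces non-real eigenvalues for every $\beta>z_*$, and at $z=1$ further branches of $\Sigma$ begin. Beyond $z_*$ we prove only (i).

Several ingredients come from the study of related operators. An indefinite inner product was used for the hypoelliptic Laplacian by Bismut--Lebeau \cite{BL08} and Nier--Sang--White \cite{NSW24}, and for Kramers--Fokker--Planck operators by H\'erau--Hitrik--Sj\"ostrand \cite{HHS11}. The argument for reality in a half plane (Lemma~\ref{la:real}) appears for Langevin dynamics in work of Sun \cite[Prop.~3.1]{Sun26}. Schur complements and Bochner's formula give quantitative hypocoercive estimates in \cite{BFLS22,EL24}. Wang \cite{Wan26} obtains large friction expansions for Kramers--Fokker--Planck operators on Euclidean space.

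The idea behind Theorem~\ref{thm:ev} is to eliminate the part of an eigenfunction that is odd in the velocity. This leaves a semibounded quadratic form, and the indefinite inner product shows that its index counts the eigenvalues of $P_\g$. Test functions on $\M$ bound the index from below, and Bochner's formula bounds it from above. At no point does $X$ have to be a small perturbation.

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:ev} to~\ref{thm:large} are proved in this order in Sections~\ref{sec:var} to~\ref{sec:large}. One construction is deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Kinetic Brownian Motion}
We normalize the Liouville measure so that the fibers have mass one. Then $L^2(\M)$ is a subspace of $L^2(S\M)$, and $X$ is skew-symmetric. All proofs use the rescaled quantities
\[
h=\frac d\g,\qquad N=\frac{\Delta_\bbS}{d-1},\qquad T=T_h=N-hX,\qquad z_j=\frac{d\lambda_j}{\g^2},\qquad \alpha_j=\frac{d\eta_j}{\g^2}.
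\]
The $\alpha_j$ are the eigenvalues of $A=h^2\Delta_\M/d$. We fix a corresponding orthonormal eigenbasis $(f_j)$ of $L^2(\M)$.

\begin{proposition}[{\cite[Prop.~2.1]{KWW19}, \cite[Thm.~6.3]{Smi20}, \cite[Lemma~2.2]{RT22b}}]\label{prop:basic}
The operator $T$ with domain $\{u\in L^2\mid Tu\in L^2\}$ is the closure of $T|_{C^\infty}$. It has compact resolvent and smooth eigenfunctions, and $e^{-tT}$ is a contraction semigroup. Moreover, $\|Xu\|+\|Nu\|\leq C_h(\|Tu\|+\|u\|)$ for $u\in\dom(T)$.
\end{proposition}

\subsection{Spherical Harmonics}
We have $L^2(S\M)=\bigoplus_{k\geq0}\Omega_k$, where $N$ acts on $\Omega_k$ by $n_k=k(k+d-2)/(d-1)$. Note that $n_0=0$, $n_1=1$ and $n_2=2d/(d-1)>2$. Let $\Pi_k$ be the orthogonal projection onto $\Omega_k$, and put
\[
\|u\|_\pm^2=\sum_k(1+n_k)^{\pm1}\|\Pi_ku\|^2 .
\]
These norms define mutually dual spaces $\mc H_+\subset L^2\subset\mc H_-$.

\begin{lemma}\label{la:bochner}
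For $f\in C^\infty(\M)$ we have $Xf\in\Omega_1$, $X^2f=-\frac1d\Delta_\M f+\Pi_2X^2f$, and
\[
\|\Pi_2X^2f\|^2=\frac2{d(d+2)}\Big(\frac{d-1}d\|\Delta_\M f\|^2-\int_\M\Ric(\nabla f,\nabla\bar f)\Big).
\]
In particular, $\|hXf\|^2=\langle Af,f\rangle$.
\end{lemma}
\begin{proof}
We have $Xf=df(v)$ and $X^2f=\nabla^2f(v,v)$. If $S$ is symmetric and trace-free, then $S(v,v)$ is a spherical harmonic of degree $2$, and $|S(v,v)|^2$ has mean $2|S|^2/(d(d+2))$. Apply this to the trace-free Hessian and use Bochner's formula $\|\nabla^2f\|^2=\|\Delta_\M f\|^2-\int\Ric(\nabla f,\nabla\bar f)$.
\end{proof}

\subsection{The Velocity Flip}
Let $Ju(x,v)=u(x,-v)$ and $[u,w]=\langle Ju,w\rangle$. The words even and odd refer to $J$, which acts on $\Omega_k$ by $(-1)^k$. Since $JX=-XJ$, Proposition~\ref{prop:basic} gives $T^*=JTJ$. So $T$, $e^{-tT}$ and the Riesz projections of real eigenvalues are symmetric for $[\cdot,\cdot]$. As $N\geq1$ on odd functions,
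\begin{equation}\label{eq:key}
2\Re\langle Tu,u\rangle=2\langle Nu,u\rangle\geq\|u\|^2-[u,u],\qquad u\in\dom(T),
\end{equation}
with equality exactly for $u\in\Omega_0\oplus\Omega_1$.

An eigenvalue $z$ is of \emph{positive type} if $[u,u]>0$ for all its eigenfunctions $u$. It is then real, because $z[u,u]=[Tu,u]$ is real. It is also semisimple, because $u=(T-z)w$ would give $[u,u]=[w,(T-z)u]=0$.

\begin{lemma}\label{la:real}
All eigenvalues of $T$ with $\Re z<\frac12$ are of positive type. For non-real $z$ with $\Re z<\frac12$ we have $\|(T-z)\inv\|\leq(2+|\Im z|\inv)/(1-2\Re z)$. The same holds for $L_\xi$.
\end{lemma}
\begin{proof}
Let $f=(T-z)u$. Then \eqref{eq:key} gives $(1-2\Re z)\|u\|^2\leq2\|f\|\|u\|+[u,u]$, and the imaginary part of $[f,u]$ gives $|\Im z|\,|[u,u]|\leq\|f\|\|u\|$. Both claims follow. The operator $L_\xi$ has the same symmetry and also satisfies \eqref{eq:key}.
\end{proof}

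\subsection{Semiclassical Calculus}\label{sec:calc}
This subsection is needed only for Theorem~\ref{thm:large}. The range of $\Pi_{\leq K}=\sum_{k\leq K}\Pi_k$ is the space of $L^2$ sections of a Hermitian vector bundle of finite rank over $\M$. Let $\Delta_H=\nabla^*\nabla$ be its connection Laplacian. It preserves each $\Omega_k$ and equals $\Delta_\M$ on $\Omega_0$. Between these bundles $hX$ is a semiclassical differential operator whose principal symbol is multiplication by $i\langle\xi,v\rangle$. More generally, a smooth $O(d)$-equivariant function of $\xi\in\R^d$ with values in linear maps between spaces of spherical harmonics defines a symbol on $T^*\M$.

We use the following standard facts (see \cite[Ch.~14]{Zwo12} and \cite[App.~E]{DZ19}). For symbols of order zero, the quantization $\Op_h$ respects products and adjoints up to $\mc O(h)$, and $\|\Op_h(a)\|\leq\sup\|a\|+o(1)$. The operators $(1+h^2\Delta_H)^{-n/2}$ and $\chi(h^2\Delta_H)$, $\chi\in C_c^\infty(\R)$, are pseudodifferential with principal symbols $(1+|\xi|^2)^{-n/2}$ and $\chi(|\xi|^2)$. The latter operator has rank $\mc O(h^{-d})$, and
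\begin{equation}\label{eq:trace}
(2\pi h)^d\tr\big(\Op_h(a)\chi(h^2\Delta_H)\big)\longrightarrow\int_{T^*\M}\chi(|\xi|^2)\tr a .
\end{equation}

\section{Variational Theory of the Kinetic Brownian Motion}\label{sec:var}
For even $u$ and odd $w$ the equation $(T-z)(u+w)=0$ reads
\begin{equation}\label{eq:system}
(N-z)u=hXw,\qquad(N-z)w=hXu .
\end{equation}
If $\Re z<1$, the second equation determines $w$. This leads to the form
\[
\q_z[u]=\sum_{k\text{ even}}(n_k-z)\|\Pi_ku\|^2+\sum_{k\text{ odd}}\frac{\|\Pi_khXu\|^2}{n_k-z}
\]
on the Hilbert space $\mc V=\{u\in\mc H_+\mid u\text{ even},\ Xu\in\mc H_-\}$. These forms are closed, sectorial and densely defined in the even part of $L^2$. The associated operators $S_z$ are therefore a holomorphic family of type (B), self-adjoint for real $z$ \cite[Ch.~VII \S4]{Kat}.

\begin{lemma}\label{la:kernel}
For $z<1$ the operator $S_z$ has compact resolvent, and taking the even part is an isomorphism $\ker(T-z)\to\ker S_z$.
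\end{lemma}
\begin{proof}
The operator $R=(T^*+1)\inv$ is compact on $L^2$ and satisfies $\|Rf\|_+^2\leq\|f\|\|Rf\|$. Hence $R\colon L^2\to\mc H_+$ is compact, and so is $R^*\colon\mc H_-\to L^2$. The map $T+1\colon\mc V\to\mc H_-$ is bounded, and $u=R^*(T+1)u$ on $\mc V$ because $C^\infty$ is a core of $T^*$. So $\mc V$ embeds compactly into $L^2$.

If $u\in\ker S_z$, put $w=(N-z)\inv hXu\in\mc H_+$. Testing against smooth even functions gives \eqref{eq:system} in the sense of distributions, so $u+w\in\ker(T-z)$. Conversely, if $u+w\in\ker(T-z)$, then $u$ and $w$ are smooth, $u$ determines $w$, and $\q_z(u,u')=\langle(N-z)u-hXw,u'\rangle=0$ for all $u'\in\mc V$.
\end{proof}

Let $\nu(z)$ be the number of non-positive eigenvalues of $S_z$. It is the largest dimension of a subspace of $\mc V$ on which $\q_z\leq0$. The next statement is a counting principle of the kind familiar for self-adjoint operator functions \cite{EL04}.

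\begin{proposition}\label{prop:count}
Let $z<1$ and suppose that all eigenvalues of $T$ in $(-\infty,z]$ are of positive type. Then their number, with multiplicity, is $\nu(z)$.
\end{proposition}
\begin{proof}
For $y<0$ the form $\q_y$ is positive, so $\nu(y)=0$. By Lemma~\ref{la:kernel}, $\nu$ is locally constant outside $\sigma(T)$. Let $y\leq z$ be an eigenvalue of $T$ of multiplicity $m$. Then exactly $m$ analytic eigenvalue branches of the family $S$ vanish at $y$. Their derivatives are the eigenvalues of the form $\partial_y\q_y$ on $\ker S_y$ \cite[Ch.~VII \S4.6]{Kat}. For an eigenfunction $u+w$ as in \eqref{eq:system},
\[
\partial_y\q_y[u]=-\|u\|^2+\|w\|^2=-[u+w,u+w]<0 .
\]
So all $m$ branches pass from positive to negative values. Hence $\nu$ jumps by $m$ at $y$ and is continuous from the right.
\end{proof}

We now bound $\q_z$ from below. Put
\[
b_i=\frac2{d+2}\big((d-1)\alpha_i-h^2\rho\big),\qquad D_i(z)=1-z+\frac{b_i}{n_2-z}.
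\]
For a finite sum $f=\sum y_if_i$, Lemma~\ref{la:bochner} gives $\|h^2\Pi_2X^2f\|^2\leq\sum\alpha_ib_i|y_i|^2$. In particular, $b_i\geq0$ and $D_i(z)>0$ for $i\geq1$ and $z<1$.

\begin{lemma}\label{la:lower}
If $z<1$, $u\in\mc V$ and $\Pi_0u=\sum c_if_i$, then
\[
\q_z[u]\geq-z|c_0|^2+\sum_{i\geq1}\Big(\frac{\alpha_i}{D_i(z)}-z\Big)|c_i|^2 .
\]
\end{lemma}
\begin{proof}
We drop the terms with $k\geq3$, which are non-negative. Let $f=\sum_{i=1}^my_if_i$. Completing the square in the terms $k=1$ and $k=2$ gives
\begin{align*}
\frac{\|\Pi_1hXu\|^2}{1-z}&\geq2\Re\langle hXu,hXf\rangle-(1-z)\|hXf\|^2\\
&=2\Re\langle u,Af\rangle-2\Re\langle u,h^2\Pi_2X^2f\rangle-(1-z)\langle Af,f\rangle,\\
(n_2-z)\|\Pi_2u\|^2&\geq2\Re\langle u,h^2\Pi_2X^2f\rangle-\frac{\|h^2\Pi_2X^2f\|^2}{n_2-z}.
\end{align*}
Adding these, we get $\q_z[u]\geq-z\|\Pi_0u\|^2+\sum_{i=1}^m\alpha_i\big(2\Re(c_i\bar y_i)-D_i(z)|y_i|^2\big)$. Choose $y_i=c_i/D_i(z)$ and let $m\to\infty$.
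\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ev}]
Lemma~\ref{la:real} gives the first claim and shows that Proposition~\ref{prop:count} applies to every $z<\frac12$. After rescaling, \eqref{eq:main} becomes
\begin{equation}\label{eq:scaled}
z_j(1-z_j)\leq\alpha_j\leq z_jD_j(z_j).
\end{equation}
This is trivial for $j=0$, so let $j\geq1$.

For $f\in C^\infty(\M)$ we have $\q_z[f]=-z\|f\|^2+\langle Af,f\rangle/(1-z)$. The condition $\g>2\sqrt{d\eta_j}$ means $\alpha_j<\frac14$. In this case let $z<\frac12$ solve $z(1-z)=\alpha_j$. Then $\q_z\leq0$ on the span of $f_0,\dots,f_j$, so $z_j$ exists and $z_j\leq z$. This proves the first inequality in \eqref{eq:scaled}, which is trivial if $\alpha_j\geq\frac14$.

Suppose that the second inequality fails, and put $z=z_j$. The expression $\alpha_i-zD_i(z)$ is an affine function of $\alpha_i$ with slope $1-\frac{2(d-1)}{d+2}\frac z{n_2-z}>0$. It is therefore positive for all $i\geq j$. Let $0\neq u\in\mc V$ be orthogonal to $f_0,\dots,f_{j-1}$. Then $\q_z[u]>0$, by Lemma~\ref{la:lower} if $\Pi_0u\neq0$ and by the definition of $\q_z$ otherwise. Thus $\nu(z_j)\leq j$, which contradicts Proposition~\ref{prop:count}.

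Since $z_j<\frac12$, we have $\lambda_j\leq2\eta_j$ and $2\g^2-(d-1)\lambda_j\geq\frac32\g^2$. So \eqref{eq:main} implies \eqref{eq:simple}.

By the last part of Proposition~\ref{prop:basic}, $T_h$ is a holomorphic family of type (A) near every $h_0>0$. Its eigenvalues are locally given by Puiseux series in $h-h_0$ \cite[Ch.~VII \S1.3]{Kat}. Below $\frac12$ all branches are real on both sides of $h_0$, which excludes fractional powers. So the $z_j$ arise locally by ordering finitely many analytic functions.
\end{proof}

\begin{remark}\label{rem:sharp}
(i) On the unit sphere $\rho=d-1$ and $\eta_1=d$, so $b_1=0$. By \eqref{eq:scaled} we have $z_1(1-z_1)=\alpha_1$, and $z_1$ does not exist if $\alpha_1\geq\frac14$. In fact $f_1$ and $Xf_1$ span an invariant plane on which $T$ has the eigenvalues $\frac12(1\pm\sqrt{1-4\alpha_1})$. For $\g<2\sqrt{d\eta_1}$ they are non-real and lie on the line $\Re z=\frac12$.

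(ii) On real projective space of curvature one, $f_1$ is a harmonic quadratic form and $X^3f_1=-4Xf_1$. So $f_1$, $Xf_1$ and $\Pi_2X^2f_1$ span an invariant space. For $\rho=d-1$ its characteristic equation is $zD_1(z)=\alpha_1$. By \eqref{eq:scaled} this equation has a root in $(0,z_1]$, which must be $z_1$.

(iii) On a hyperbolic surface the proof applies to each spherical irreducible summand in the decomposition used in \cite{KWW19}. Such a summand meets $\Omega_0$ in a line, so $\nu\leq1$ there. It thus carries exactly one eigenvalue below $\g^2/4$ for $\g>\sqrt{8\eta}$, where $\eta$ is its Laplace eigenvalue. This eigenvalue is simple in the summand, hence analytic on the whole range, and it satisfies \eqref{eq:main}.
\end{remark}

\section{Convergence to Equilibrium}\label{sec:eq}
Inequality \eqref{eq:key} also controls the evolution. For $u(t)=e^{-tT}u$ with $u\in\dom(T)$ it says $\frac{d}{dt}\|u(t)\|^2\leq-\|u(t)\|^2+[u(t),u(t)]$. Hence
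\begin{equation}\label{eq:gronwall}
\|u(t)\|^2\leq e^{t_0-t}\|u(t_0)\|^2+\int_{t_0}^te^{s-t}[u(s),u(s)]\,ds,\qquad t_0\leq t,
\end{equation}
and by density this holds for all $u\in L^2$. Lemma~\ref{la:real} lets us choose eigenfunctions $u_j$ for the eigenvalues $z_j<\frac12$ with $[u_i,u_j]=\delta_{ij}$. Being symmetric for $[\cdot,\cdot]$, the Riesz projection of such an eigenvalue $z$ is $\sum_{z_j=z}[\,\cdot\,,u_j]u_j$.

\begin{lemma}\label{la:riesz}
For $\beta<\frac12$ and $m_j\in\C$ we have
\[
\Big\|\sum_{z_j\leq\beta}m_j[\,\cdot\,,u_j]u_j\Big\|\leq\kappa\max|m_j|,\qquad\kappa=(1-2\beta)\inv .
\]
\end{lemma}
\begin{proof}
All sums run over $z_j\leq\beta$. The solution $u(t)=\sum c_je^{-tz_j}u_j$ exists for all $t\in\R$, and $e^{t}\|u(t)\|^2\to0$ as $t\to-\infty$. So \eqref{eq:gronwall} with $t=0$ and $t_0\to-\infty$ gives
\begin{equation}\label{eq:riesz}
\Big\|\sum c_ju_j\Big\|^2\leq\sum\frac{|c_j|^2}{1-2z_j}\leq\kappa\sum|c_j|^2 .
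\end{equation}
For $c_j=[f,u_j]$ we obtain $\sum|c_j|^2=[\sum c_ju_j,f]\leq(\kappa\sum|c_j|^2)^{1/2}\|f\|$, that is, $\sum|c_j|^2\leq\kappa\|f\|^2$. Now apply \eqref{eq:riesz} to the coefficients $m_jc_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
The bound on $Q_\lambda$ is contained in Lemma~\ref{la:riesz}. Let $\beta=dB/\g^2$ and let $Q$ be the sum of the Riesz projections for $z_j<\beta$. We have to show $\|e^{-tT}(1-Q)\|\leq\kappa e^{-t\beta}$. A projection $Q\neq0,1$ on a Hilbert space satisfies $\|1-Q\|=\|Q\|$ \cite{Szy06}, so $\|1-Q\|\leq\kappa$.

Let $\beta'<\beta$. On the range of $1-Q$ the resolvent of $T$ is holomorphic in $\{\Re z<\beta\}$. By Lemma~\ref{la:real} and accretivity it is bounded on $\{\Re z\leq\beta'\}$. The Gearhart--Pr\"uss theorem \cite[Ch.~V Thm.~1.11]{EN00} therefore shows that
\[
M=\sup_{t\geq0}e^{t\beta'}\|e^{-tT}(1-Q)\|<\infty .
\]
Let $\|f\|=1$ and $u(t)=e^{-tT}(1-Q)f$. By symmetry,
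\[
[u(s),u(s)]=[u(2s),f]\leq Me^{-2s\beta'} .
\]
The point is that this bound is linear in $M$. With $\theta=e^{-t(1-2\beta')}$, inequality \eqref{eq:gronwall} gives
\[
e^{2t\beta'}\|u(t)\|^2\leq\theta\kappa^2+(1-\theta)\frac M{1-2\beta'}\leq\max\{\kappa^2,\kappa M\}.
\]
Taking the supremum over $f$ and $t$ yields $M^2\leq\max\{\kappa^2,\kappa M\}$, so $M\leq\kappa$. Finally let $\beta'\to\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
By \eqref{eq:scaled} we have $z_1>0$ and $(1-2z_1)^2\geq1-4\alpha_1$. So the estimate is Theorem~\ref{thm:eq} with $B=\lambda_1$, applied to $f-\langle f\rangle$. The rate is optimal because $\lambda_1$ is an eigenvalue. On the sphere take $u_1$ in the plane of Remark~\ref{rem:sharp}(i). Equality in \eqref{eq:key} gives $\|u_1\|^2=(1-2z_1)\inv=(1-4\alpha_1)^{-1/2}$. The function $f=Ju_1$ lies in the same plane, and $e^{tz_1}e^{-tT}f$ tends to $[f,u_1]u_1$, which has norm $\|u_1\|^2\|f\|$.
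\end{proof}

\section{Perturbation Theory of the Kinetic Brownian Motion}\label{sec:pert}
The bounds of Section~\ref{sec:eq} allow us to justify formal perturbation series in $h$. In this section $Q$ is the projection belonging to $\beta=\frac14$. Theorem~\ref{thm:eq} and the Laplace transform give
\begin{equation}\label{eq:rest}
\|(T-z)\inv(1-Q)\|\leq16\qquad\text{for }\Re z\leq\tfrac18 .
\end{equation}
Fix $\eta\in\sigma(\Delta_\M)$ and put $E=\ker(\Delta_\M-\eta)$.

\begin{lemma}\label{la:formal}
There are linear maps $W_n\colon E\to C^\infty(S\M)$ and $\Lambda_l\colon E\to E$ with $JW_n=(-1)^nW_n$, $W_0f=f$, $W_1f=Xf$ and $\Lambda_0=\eta/d$, such that
\begin{equation}\label{eq:rec}
NW_n=XW_{n-1}+\sum_{l\geq0}W_{n-2-2l}\Lambda_l,
\end{equation}
where $W_n=0$ for $n<0$. Moreover, $\langle\Lambda_1f,f\rangle=d^{-2}\eta^2\|f\|^2-n_2\inv\|\Pi_2X^2f\|^2$.
\end{lemma}
\begin{proof}
The equations for $n=0,1$ hold, and for $n=2$ the right side is $\Pi_2X^2$. Let $m\geq1$. Assume that $W_0,\dots,W_{2m-1}$ and $\Lambda_0,\dots,\Lambda_{m-1}$ are known and that the right side for $n=2m$ is orthogonal to $\Omega_0$. This equation determines $W_{2m}$ up to $F=\Pi_0W_{2m}$. The next one determines $W_{2m+1}$ as $XF$ plus known terms. The $\Omega_0$-component of the right side for $n=2m+2$ is then $\frac1d(\eta-\Delta_\M)F+\Lambda_m$ plus known terms. It vanishes for a unique choice of $\Lambda_m$ and of $F\colon E\to E^\perp\cap C^\infty(\M)$.

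For $m=1$ we have $W_2=n_2\inv\Pi_2X^2+F$. Pairing the equation for $n=4$ with $f$ and the one for $n=3$ with $Xf$ gives
\[
\langle\Lambda_1f,f\rangle=\langle W_3f,Xf\rangle=-\langle W_2f,X^2f\rangle+\tfrac\eta d\|Xf\|^2 .
\]
Since $Ff\perp E$, this is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(i) For $m\geq2$ put $W=\sum_{n\leq2m+1}h^nW_n$ and $\Lambda=\sum_{l\leq m}h^{2l}\Lambda_l$. Then $TW=h^2W\Lambda+\mc O(h^{2m+2})$. Consider the circle $|z-h^2\eta/d|=ch^2$ with a small fixed $c>0$. By Theorem~\ref{thm:ev}, for small $h$ it encloses exactly the $z_j$ with $\eta_j=\eta$, and its distance to $\sigma(T)$ is at least $ch^2/2$. By Lemma~\ref{la:riesz} and \eqref{eq:rest} we have $(T-z)\inv=\mc O(h^{-2})$ on it, and hence
\[
(T-z)\inv W=W(h^2\Lambda-z)\inv+\mc O(h^{2m-2}).
\]
So the Riesz projection $Q'$ of the circle satisfies $Q'W=W+\mc O(h^{2m})$. Comparing dimensions, $Q'W$ maps $E$ isomorphically onto the range of $Q'$.

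Pull back the Hermitian forms $[\cdot,\cdot]$ and $h^{-2}[T\cdot,\cdot]$ by this isomorphism. Up to $\mc O(h^{2m})$ they become
\[
G=W^*JW\qquad\text{and}\qquad H=h^{-2}W^*JTW=G\Lambda+\mc O(h^{2m}).
\]
By parity these Hermitian matrices are polynomials in $h^2$, and $G=1$ at $h=0$. So the enclosed numbers $z_j/h^2=\lambda_j/d$ agree up to $\mc O(h^{2m})$ with the eigenvalues of
\[
G^{-1/2}HG^{-1/2}=\eta/d+h^2\Lambda_1+\mc O(h^4).
\]
By Rellich's theorem \cite[Ch.~II Thm.~6.1]{Kat} these are convergent power series in $h^2$. As $m$ is arbitrary, the complete expansion exists. The coefficients of $\g^{-2}$ are the eigenvalues of $d^3\Lambda_1$, and Lemmas~\ref{la:formal} and~\ref{la:bochner} give their value.

(ii) Put $\vartheta=\sqrt{1+\rho_-/\eta_1}$. For $u=(T^*+\tau)\inv f$ we have
\[
\|(1-\Pi_0)u\|^2\leq\langle Nu,u\rangle\leq\|f\|\|u\|\leq\|f\|^2/\tau .
\]
By duality $\|(T+\tau)\inv(1-\Pi_0)\|\leq\tau^{-1/2}$. Now let $f\in C^\infty(\M)$ and $y=(A+\tau)\inv f$. Lemma~\ref{la:bochner} gives
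\[
(T+\tau)(y+hXy)=f+\tau hXy-h^2\Pi_2X^2y,
\]
together with $\|hXy\|\leq\tau^{-1/2}\|f\|$ and $\|h^2\Pi_2X^2y\|\leq2\vartheta\|Ay\|\leq2\vartheta\|f\|$. It follows that
\begin{equation}\label{eq:resconv}
\|(T+\tau)\inv-(A+\tau)\inv\Pi_0\|\leq5\vartheta\tau^{-1/2},
\end{equation}
which rescales to the first estimate.

The second one is the rescaled form of $\|e^{-tT}-e^{-tA}\Pi_0\|\leq C\vartheta t^{-1/2}$. This is trivial for $t\leq1$, so let $\tau=1/t<1$. Put $B_1=\tau(T+\tau)\inv Q$ and $B_2=\tau(A+\tau)\inv\Pi_0$. By \eqref{eq:rest} and \eqref{eq:resconv}, $\|B_1-B_2\|\leq21\vartheta t^{-1/2}$. For real $s$ the operator $e^{isB_2}$ is unitary, and $\|e^{isB_1}\|\leq4$ by Lemma~\ref{la:riesz}. Duhamel's formula gives $\|e^{isB_1}-e^{isB_2}\|\leq4|s|\|B_1-B_2\|$. Choose $\varphi\in C_c^\infty(\R)$ with $\varphi(x)=e^{1-1/x}$ on $(0,1]$. By Fourier inversion,
\[
\|e^{-tT}Q-e^{-tA}\Pi_0\|=\|\varphi(B_1)-\varphi(B_2)\|\leq C\vartheta t^{-1/2}.
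\]
It remains to add $\|e^{-tT}(1-Q)\|\leq2e^{-t/4}$.

By the proof of (i), a normalized eigenfunction for $\lambda_1$ has the form $u=f+hXf+\mc O(h^2)$ with $\Delta_\M f=\eta_1f$. So $\|(1-\Pi_0)u\|\geq c/\g$. Applying either difference to $u$ and projecting with $1-\Pi_0$ shows that it is not $o(\g\inv)$.
\end{proof}

\section{Large Eigenvalues}\label{sec:large}
From now on constants may depend on $\M$. We first show that eigenfunctions with bounded $\Re z$ live at frequencies $\mc O(h\inv)$. This rests on a velocity averaging estimate in the spirit of \cite{GLPS88}.

\begin{lemma}\label{la:avg}
For all $K\geq 0$ and $\varepsilon>0$ there are $r\geq1$ and $h_0>0$ with the following property. For $h\leq h_0$ and $\sigma\in\R$ the projection $\Theta=\mathbf 1_{[r^2,\infty)}(h^2\Delta_H+\sigma^2)\Pi_{\leq K}$ satisfies
\[
\|\Theta u\|\leq\varepsilon\big(\|u\|+\|(hX+i\sigma)u\|_-\big)\qquad\text{if }u\in L^2,\ Xu\in\mc H_- .
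\]
The same holds on $S^{d-1}$ for every $\xi$, with $i\langle\xi,v\rangle$ and $|\xi|^2$ in place of $hX$ and $h^2\Delta_H$.
\end{lemma}
\begin{proof}
For $(\omega,\omega_0)$ in the closed unit ball of $\R^d\times\R$, consider multiplication by
\begin{equation}\label{eq:mult}
(|\omega|^2+\omega_0^2)\big(1-\tfrac12(\langle\omega,v\rangle+\omega_0)^2\big)^m
\end{equation}
as a map from the spherical harmonics of degree $\leq K$ to $L^2(S^{d-1})$. As $m\to\infty$, the function \eqref{eq:mult} decreases to $0$ for almost every $v$. The norm of the map therefore decreases to $0$, and by Dini's theorem it does so uniformly on the ball. Fix $m$ such that it is at most $\varepsilon/4$, and write $(1-t^2/2)^m=\sum c_nt^{2n}$.

Put $Y=-ihX+\sigma$ and $D=(1+\sigma^2+h^2\Delta_H)^{1/2}$. A smooth $f$ in the range of $\Theta$ splits as $f=f'+Yw$, where
\[
f'=\sum_{n\geq0}c_nY^{2n}D^{-2n}f,\qquad w=-\sum_{n\geq1}c_nY^{2n-1}D^{-2n}f .
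\]
The operators $Y^nD^{-n}$ and $D^{-2}$ are pseudodifferential of order zero for the semiclassical parameter $h(1+\sigma^2)^{-1/2}\leq h$, uniformly in $\sigma$. The principal symbol of $\sum c_nY^{2n}D^{-2n}(1-D^{-2})$ is \eqref{eq:mult} with $(\omega,\omega_0)=(\xi,\sigma)(1+\sigma^2+|\xi|^2)^{-1/2}$. So this operator has norm at most $\varepsilon/2$ for small $h$. As $\|(1-D^{-2})\inv f\|\leq2\|f\|$, we get $\|f'\|\leq\varepsilon\|f\|$.

The function $w$ has degree at most $K+2m$, so $\|w\|_+\leq C\|D\inv f\|\leq C\|f\|/r$ with $C$ independent of $r$. For large $r$ we conclude $|\langle u,f\rangle|\leq\varepsilon(\|u\|+\|Yu\|_-)\|f\|$. On $S^{d-1}$ the same argument applies, with $D$ a number.
\end{proof}

As in \cite{RT22b} we add an absorbing operator of finite rank. Here its rank is of order $h^{-d}$. Fix $C_0\geq1$, put $c=4(C_0+1)$, and choose $K$ with $n_{K+1}\geq c$. Let $r$ and $h_0$ be given by Lemma~\ref{la:avg} for $\varepsilon=(2+4c)\inv$. Take $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[0,r^2]$, and set
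\[
Z=\sqrt c\,\chi(h^2\Delta_H)\Pi_{\leq K},\qquad\zeta=\sqrt c\,\chi(|\xi|^2)\Pi_{\leq K}.
\]

\begin{lemma}\label{la:absorb}
Let $\Re z\leq C_0$ and $h\leq h_0$. Then $T+Z^2-z$ and $L_\xi+\zeta^2-z$ have inverses of norm at most $1$. Moreover, $z\notin\sigma(T)$ if $|\Im z|\geq r$, and $z\notin\sigma(L_\xi)$ if $|\xi|^2+|\Im z|^2\geq r^2$.
\end{lemma}
\begin{proof}
Take $\sigma=\Im z$, so that $N+Z^2\geq c(1-\Theta)$. Suppose that $\|u\|=1$ and that $f=(T+Z^2-z)u$ has norm at most $1$. Then $\langle(N+Z^2)u,u\rangle\leq\Re z+1\leq c/4$. This gives $\Re z\geq-1$, $\|(1-\Theta)u\|\leq\frac12$ and
\[
\|(hX+i\sigma)u\|_-=\|(N+Z^2-\Re z)u-f\|_-\leq2c .
\]
By Lemma~\ref{la:avg} also $\|\Theta u\|\leq\frac12$, which contradicts $\|u\|=1$. Since $T+Z^2$ has compact resolvent, the bound follows. If $|\sigma|\geq r$, then already $N\geq c(1-\Theta)$, and $Z$ can be omitted. The proof for $L_\xi$ is the same.
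\end{proof}

For $\Re z<C_0$ we define, on functions of degree at most $K$,
\[
E_h=(T+Z^2-z)\inv Z,\quad B_h=ZE_h,\qquad\mathsf e=(L_\xi+\zeta^2-z)\inv\zeta,\quad\mathsf b=\zeta\mathsf e .
\]
By the Weinstein--Aronszajn formula \cite[Ch.~IV \S6]{Kat}, the eigenvalues of $T$ and $L_\xi$ in this half plane are, with multiplicity, the zeros of $\det(1-B_h)$ and $\det(1-\mathsf b)$.

\begin{lemma}\label{la:symbol}
As $h\to0$ we have $B_h=\Op_h(\mathsf b)+o(1)$ and $E_h^*JE_h=\Op_h(\mathsf e^*J\mathsf e)+o(1)$ in norm, locally uniformly in $z$.
\end{lemma}
\begin{proof}
The function $\mathsf e$ is smooth and compactly supported in $\xi$, and its values are maps from a finite dimensional space into $H^2(S^{d-1})$. So $\mathsf e_m=\Pi_{\leq m}\mathsf e$ satisfies $\mathsf e_m\to\mathsf e$ and $(L_\xi+\zeta^2-z)\mathsf e_m\to\zeta$, uniformly in $\xi$ and locally uniformly in $z$. For fixed $m$ the calculus gives
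\[
(T+Z^2-z)\Op_h(\mathsf e_m)-Z=\Op_h\big((L_\xi+\zeta^2-z)\mathsf e_m-\zeta\big)+\mc O(h).
\]
By Lemma~\ref{la:absorb}, $\limsup_{h\to0}\|E_h-\Op_h(\mathsf e_m)\|$ tends to $0$ as $m\to\infty$. Both claims now follow from the rules for products and adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(i)]
On compact subsets of $\{\Re z<C_0\}\setminus\Sigma$ the symbol $1-\mathsf b$ has a bounded inverse. By Lemma~\ref{la:symbol} so does $1-B_h$ for small $h$. The eigenvalues of $T$ with $\Re z\leq C_0$ lie in a fixed bounded set by Lemma~\ref{la:absorb}. As $C_0$ is arbitrary, the first claim follows.

To count eigenvalues we use the logarithm of the determinant, as in \cite{HS08}. The functions $\ell_h(z)=h^d\log|\det(1-B_h)|$ are subharmonic. They are uniformly bounded above, since $\|B_h\|\leq c$ and $B_h$ has rank $\mc O(h^{-d})$. Fix $z\notin\Sigma$ and put
\[
G_h=(1-B_h)^*(1-B_h)-1,\qquad\mathsf g=(1-\mathsf b)^*(1-\mathsf b)-1 .
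\]
If $\tilde\chi\in C_c^\infty$ equals $1$ on the support of $\chi$, then $G_h=G_h\tilde\chi(h^2\Delta_H)$. So Lemma~\ref{la:symbol} and \eqref{eq:trace} give $(2\pi h)^d\tr G_h^n\to\int_{T^*\M}\tr\mathsf g^n$ for $n\geq1$. The operators $G_h$ are self-adjoint of rank $\mc O(h^{-d})$, and their spectra stay in a compact subinterval of $(-1,\infty)$. Approximating $\log(1+x)$ there by polynomials without constant term, we obtain
\[
\ell_h(z)=\frac{h^d}2\tr\log(1+G_h)\longrightarrow\ell(z)=\frac{\vol(\M)}{(2\pi)^d}\int_{\R^d}\log|\det(1-\mathsf b(\xi,z))|\,d\xi .
\]

Now $L_\xi$ is unitarily equivalent to $N-i|\xi|v_1$, which is a holomorphic family in one parameter. So $\Sigma$ is a countable union of analytic arcs and points, and $\ell_h\to\ell$ almost everywhere. A sequence of subharmonic functions that is uniformly bounded above either tends to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ \cite[Thm.~4.1.9]{Hor}. Hence $\ell_h\to\ell$ in $L^1_{\rm loc}$. Apply $\frac1{2\pi}\Delta_z$ to both sides. Fubini's theorem may be used because the integrand is bounded above and compactly supported in $\xi$. This proves the limit formula for smooth $\varphi$, and by positivity for continuous $\varphi$.
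\end{proof}

For part (ii) we need the lowest branch of $\Sigma$. If $\Re z<1$, the compression of $L_\xi-z$ to functions of mean zero is strictly accretive and hence invertible. So there is a unique $p=p(\xi,z)\in C^\infty(S^{d-1})$ of mean one for which
\[
(L_\xi-z)p=\phi
\]
is constant. Both $p$ and $\phi$ are analytic in $(\xi,z)$. By rotation invariance $\phi=\phi(s,z)$ is an analytic function of $s=|\xi|^2$ and $z$. We have $z\in\sigma(L_\xi)$ exactly if $\phi=0$, and then $p$ spans the eigenspace.

\begin{lemma}\label{la:flat}
For $z\in[0,1)$ we have $\partial_s\phi>0$, and $\phi(\cdot,z)$ has a unique zero $\Phi(z)\geq0$. Moreover, $z_*>\frac12$ and $\Phi'>0$ on $[0,z_*)$. All eigenvalues of $L_\xi$ with $\Re z<z_*$ are of positive type.
\end{lemma}
The function $\mu$ of the introduction is the inverse of $\Phi|_{[0,z_*)}$.
\begin{proof}
Let $z<1$ and $\xi=(\sqrt s,0,\dots,0)$. We differentiate $\phi=[(L_\xi-z)p,p]$. Derivatives of $p$ have mean zero and do not contribute. With $(N-z)p_{\rm odd}=i\sqrt s\,v_1p_{\rm even}$ we get
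\[
\partial_z\phi=-[p,p],\qquad\partial_s\phi=\|(N-z)^{-1/2}v_1p_{\rm even}\|^2>0 .
\]
Clearly $\phi(0,z)=-z$. For $z<0$ we have $\phi=\Re\langle(L_\xi-z)p,p\rangle>0$. For large $s$ the function $\phi(s,\cdot)$ has no zero by Lemma~\ref{la:absorb}, so it is positive. Thus $\Phi$ exists and is analytic, and $\Phi'=[p,p]/\partial_s\phi$.

In particular $\Phi'(0)>0$. If $\Phi'$ vanished at a point of $(0,z_*)$, the holomorphic extension of $\Phi$ would take positive values at non-real points arbitrarily close by. These would lie in $\Sigma$, contrary to the definition of $z_*$. Hence $\Phi'>0$ and $[p,p]>0$ along $[0,z_*)$.

Lemma~\ref{la:real} gives $z_*\geq\frac12$. At non-real eigenvalues $[p,p]=0$. So if $z_*=\frac12$, then Lemma~\ref{la:absorb} and compactness give an eigenvalue with $\Re z=\frac12$ and $[p,p]=0$. Here $\xi\neq0$, and equality in \eqref{eq:key} forces $p$ to have degree at most one. This is impossible, since multiplication by $\langle\xi,v\rangle$ raises the degree.
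\end{proof}

The function $p$ can be transplanted to $\M$ with a relative error of order $h^2$.

\begin{proposition}\label{prop:quasi}
Let $0<\beta<1$ and $r>0$, and let $\mc F$ be the span of the $f_j$ with $h^2\eta_j\leq r^2$. For $h\leq1$ and $z\in[0,\beta]$ there are linear maps $U,R\colon\mc F\to C^\infty(S\M)$ with
\[
(T-z)Uf=\phi(h^2\Delta_\M,z)f+Rf,\qquad\Pi_0Uf=f,\qquad\Pi_0Rf=0,
\]
and $\|Rf\|\leq Ch^3\|\nabla f\|$, where $C$ does not depend on $h$ and $z$.
\end{proposition}
The proof is given in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:large}(ii)]
We first show that for small $h$ all eigenvalues with $\Re z\leq\beta$ are of positive type. Take $C_0=1$. By Lemma~\ref{la:absorb} we may restrict $z$ to a compact set. The map $\mathsf e$ sends $\ker(1-\mathsf b)$ injectively into $\ker(L_\xi-z)$. So $\mathsf e^*J\mathsf e$ is positive definite on $\ker(1-\mathsf b)$ by Lemma~\ref{la:flat}. By compactness, $\mathsf e^*J\mathsf e+C(1-\mathsf b)^*(1-\mathsf b)$ is uniformly positive definite for large $C$. It has a smooth square root, so Lemma~\ref{la:symbol} gives
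\[
E_h^*JE_h+C(1-B_h)^*(1-B_h)>0
\]
for small $h$. If $Tu=zu$ with $u\neq0$, then $y=Zu$ satisfies $u=E_hy$ and $B_hy=y$. Hence $[u,u]>0$. In particular, Proposition~\ref{prop:count} applies to all $z\in[0,\beta]$.

Next we compare $\q_z$ with $\phi_z=\phi(h^2\Delta_\M,z)$ for $z\in[0,\beta]$. The quantity $|u|_z^2=\q_z[u]+z\|\Pi_0u\|^2$ is uniformly comparable to $\|(1-\Pi_0)u\|_+^2+\|hXu\|_-^2$. By Lemma~\ref{la:avg} with $K=0$ and $\sigma=0$ we can choose $r$ in Proposition~\ref{prop:quasi} so large that $r^2>\Phi(\beta)$ and, for small $h$,
\begin{equation}\label{eq:high}
\|\Pi_0u'\|^2\leq\tfrac12|u'|_z^2\leq\q_z[u']\qquad\text{for all }u'\in\mc V\text{ with }u'\perp\mc F .
\end{equation}
Let $f\in\mc F$ and let $u$ be the even part of $Uf$. Splitting the equation for $Uf$ as in \eqref{eq:system}, we find for all $u'\in\mc V$
\begin{align*}
\q_z(u,u')&=\langle\phi_zf,u'\rangle+\langle Rf,u'\rangle-\langle(N-z)\inv(Rf)_{\rm odd},hXu'\rangle\\
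&=\langle\phi_zf,u'\rangle+\mc O\big(h^3\|\nabla f\|\,|u'|_z\big).
\end{align*}
Take $u'=u$. Since $\phi(s,z)+z\leq Cs$ on $[0,r^2]$, we get $|u|_z\leq Ch\|\nabla f\|$. Together with \eqref{eq:high} this yields a constant $C_1$ such that
\begin{align}
\q_z[u]&\leq\langle\phi_zf,f\rangle+C_1h^4\|\nabla f\|^2,\label{eq:up}\\
\q_z[u+u']&\geq\langle\phi_zf,f\rangle-C_1h^4\|\nabla f\|^2+\tfrac14|u'|_z^2\qquad\text{if }u'\perp\mc F.\label{eq:down}
\end{align}
Every element of $\mc V$ is such a sum $u+u'$, where $f$ is its orthogonal projection to $\mc F$.

Let $c_1>0$ be a lower bound for $\partial_s\phi$ on $[0,r^2]\times[0,\beta]$. Put $\delta=2C_1h^2/c_1$ and $x_i=h^2\eta_i$. Let $j\geq1$ satisfy $x_j\leq s_0$. For small $h$ the numbers $z^\pm=\mu((1\pm\delta)x_j)$ lie in $[0,\beta]$, and
\begin{align*}
\phi(x_i,z^+)&\leq-c_1\big((1+\delta)x_j-x_i\big)\leq-2C_1h^2x_i&&\text{for }i\leq j,\\
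\phi(x_i,z^-)&\geq c_1\big(x_i-(1-\delta)x_j\big)\geq2C_1h^2x_i&&\text{for }i\geq j,\ x_i\leq r^2 .
\end{align*}
By \eqref{eq:up} the first line gives $\nu(z^+)\geq j+1$. By \eqref{eq:down} the second line shows that $\q_{z^-}$ is positive definite on the orthogonal complement of $f_0,\dots,f_{j-1}$, so $\nu(z^-)\leq j$. Therefore $z^-<z_j\leq z^+$ and $|z_j-\mu(h^2\eta_j)|\leq Ch^4\eta_j$. Multiplying by $\g^2/d=d/h^2$ gives the claim.
\end{proof}

\appendix
\section{\texorpdfstring{Proof of Proposition~\ref{prop:quasi}}{Proof of Proposition 6.5}}\label{app}
We put $U1=1$ and consider only $f\in\mc F$ of mean zero. Then $\|f\|\leq C\|\nabla f\|$ and $\|\nabla f\|_{H^n}\leq C_nh^{-n}\|\nabla f\|$. Call an operator $V$ \emph{negligible} if $\|Vf\|_{H^n(S\M)}\leq C_nh^{3-n}\|\nabla f\|$ for all $n\geq0$ and all such $f$. We write $\equiv$ for equality up to negligible operators. If $V$ is negligible, so is $hXV$.

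We quantize in normal coordinates, in the manner of Widom \cite{Wid80}. Let $a\in C_c^\infty(\R^d\times S^{d-1})$ be $O(d)$-invariant, and write $a(\xi,v)=\int k(w,v)e^{i\langle\xi,w\rangle}dw$. The kernel $k$ is invariant and is a Schwartz function of $w$. Let $\theta$ be a cutoff that equals $1$ near $0$ and is supported below the injectivity radius. Define
\[
\mc I(a)f(x,v)=\int_{T_x\M}\theta(h|w|)\,k(w,v)\,f(\exp_xhw)\,dw .
\]
Clearly $N\mc I(a)=\mc I(Na)$. We claim that
\begin{equation}\label{eq:rules}
hX\mc I(a)\equiv\mc I(i\langle\xi,v\rangle a),\qquad\mc I\big(\varphi(|\xi|^2)\big)\equiv\varphi(h^2\Delta_\M)\quad\text{for }\varphi\in C_c^\infty([0,\infty)).
\end{equation}
Both proofs use the following bound, for a tensor field $F$ on $\M$, a smooth coefficient $c$ and bounded $t$:
\begin{equation}\label{eq:mean}
\Big\|\int_{S_x\M}c(x,\omega,v)\cdot F(\exp_xt\omega)\,d\omega\Big\|_{H^n(S\M)}\leq C_n\|c\|_{C^n}\|F\|_{H^n}.
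\end{equation}
It holds because $(x,\omega)\mapsto\exp_xt\omega$ is the geodesic flow followed by the bundle projection.

For the first claim, transport $w$ in parallel along the geodesic with initial vector $v$. The kernel stays constant, so $X$ acts only on $f(\exp_xhw)$ and gives $df(Y_1(1))$. Here $Y_1$ is the Jacobi field along $t\mapsto\exp_x(thw)$ with $Y_1(0)=v$ and $Y_1'(0)=0$. On the other hand,
\[
h\inv\langle v,\partial_w\rangle f(\exp_xhw)=df(Y_2(1)),
\]
where $Y_2$ is the Jacobi field with $Y_2(0)=0$ and $Y_2'(0)=v$. In a parallel frame both fields solve $Y''=\mc O(|hw|^2)Y$. So $Y_1(1)-Y_2(1)$ is a smooth function of $(x,hw,v)$ that vanishes to second order at $hw=0$. By \eqref{eq:mean} in polar coordinates, replacing $Y_1$ by $Y_2$ changes $hX\mc I(a)$ by a negligible operator. Now integrate by parts in $w$. The derivative of the cutoff contributes $\mc O(h^\infty)$, and $-\langle v,\partial_w\rangle k$ is the kernel of $i\langle\xi,v\rangle a$.

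For the second claim, let $M_tf(x)$ be the mean of $f(\exp_xt\omega)$ over $\omega\in S_x\M$, and let $\mathsf j(t)$ be the mean of $e^{itv_1}$ over $S^{d-1}$. In normal coordinates $y$, the difference between $\Delta_\M$ and the Euclidean Laplacian has second order coefficients $\mc O(|y|^2)$ and first order coefficients $\mc O(|y|)$. The Euclidean Darboux equation for $f\circ\exp_x$ and \eqref{eq:mean} therefore give, for $t$ in the support of $\theta$,
\[
\Big(\partial_t^2+\frac{d-1}t\partial_t\Big)M_tf+M_t\Delta_\M f=V_tf,\qquad\|V_tf\|_{H^n}\leq C_nh^{-n}\Big(t+\frac{t^2}h\Big)\|\nabla f\| .
\]
For $\tau>0$ let $\Gamma(t,\tau,\eta)$ solve $\Gamma''+\frac{d-1}t\Gamma'+\eta\Gamma=0$ with $\Gamma=0$ and $\Gamma'=1$ at $t=\tau$. The energy $(\Gamma')^2+\eta\Gamma^2$ decreases, so $|\Gamma|\leq t-\tau$ for $t\geq\tau$. Variation of constants for each $f_j$ gives
\[
M_tf-\mathsf j(t\sqrt{\Delta_\M})f=\int_0^tV_\tau\,\Gamma(t,\tau,\Delta_\M)f\,d\tau .
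\]
The $H^n$ norm of this is at most $C_nh^{-n}(t^3+t^4/h)\|\nabla f\|$. Put $t=h|w|$ and integrate against $\theta(h|w|)k(w)$, where $k$ is the radial kernel of $\varphi(|\xi|^2)$. Since $\int k(w)\mathsf j(h|w|\sqrt{\Delta_\M})\,dw=\varphi(h^2\Delta_\M)$ and the cutoff changes this by $\mc O(h^\infty)$, we obtain \eqref{eq:rules}.

By invariance we can write $p=1+i\langle\xi,v\rangle\psi(|\xi|^2)+p'$, where $\psi$ is smooth and $p'$ contains only harmonics of degree at least $2$. The mean of $(L_\xi-z)p=\phi$ gives $\phi(s,z)=-z+s\psi(s)/d$. Let $\chi=\chi(|\xi|^2)$ be a cutoff equal to $1$ for $|\xi|\leq r$, and define
\[
Uf=f+hX\psi(h^2\Delta_\M)f+\mc I(\chi p')f .
\]
By \eqref{eq:rules}, $U-\mc I(\chi p)$ is negligible. It takes values in $\Omega_0\oplus\Omega_1$, so it remains negligible after applying $T-z$. Using \eqref{eq:rules} again,
\[
(T-z)U\equiv(T-z)\mc I(\chi p)\equiv\mc I(\chi\phi)\equiv\phi(h^2\Delta_\M,z).
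\]
This proves the bound on $R$. All constants are uniform in $z\in[0,\beta]$, since the symbols stay in a bounded subset of $C_c^\infty$. Finally $\Pi_0Uf=f$, and $\Pi_0X=\Pi_0X\Pi_1$ together with Lemma~\ref{la:bochner} gives
\[
\Pi_0(T-z)Uf=-zf+A\psi(h^2\Delta_\M)f=\phi(h^2\Delta_\M,z)f .
\]
Hence $\Pi_0Rf=0$.\qed

\end{document}
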